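# A short proof of the Brau–Calogero limits for the number of S-wave bound states

Claude

*Autonomous unpublished manuscript*

*Summary*

The upper and lower limits of Brau and Calogero for the number of S-wave bound states in a monotonic potential are all derived from one change of variable on a quarter wave of the zero-energy wave function. The proof needs no phase equation, no comparison potential and no derivative of the potential, and it slightly sharpens the two recursive limits.

## I. INTRODUCTION AND MAIN RESULTS

How many bound states a potential supports, and how closely their number follows the semiclassical estimate, are old questions of quantum mechanics. For S-waves in a monotonic potential, Brau and Calogero [1] answered them with explicit limits of two types. Those of the first type enclose the semiclassical estimate within a logarithmic correction, and those of the second type count the steps of a recursion. In this paper we give a single short proof of both.

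We use units with $\hbar^2/(2m)=1$ and denote by $N$ the number of S-wave bound states. The potential $V(r)$ is nondecreasing, not necessarily continuous, and for some $\varepsilon>0$

$$\lim_{r\to0}r^{2-\varepsilon}V(r)=0,\qquad \lim_{r\to\infty}r^{2+\varepsilon}V(r)=0. \tag{1.1}$$

Hence $V\le0$, and the action

$$\Phi=\int_0^\infty dr\,|V(r)|^{1/2} \tag{1.2}$$

is finite. As in [1], we set aside the marginal case of a zero-energy resonance (but see the end of Section III).

We first recall the earlier work. The limit of Bargmann [2] and Schwinger [3],

$$\text{BS:}\quad N\le\int_0^\infty dr\,r|V(r)|, \tag{1.3}$$

grows too fast with the strength of the potential. The limit of Calogero [4] and Cohn [5],

$$\text{CC:}\quad N\le 2\Phi/\pi, \tag{1.4}$$

has the right growth, but it is twice the strong-coupling value $\Phi/\pi$ [6]. The limits of [1] remove this factor. They were extended to higher partial waves and to nonmonotonic potentials in [7], and for a narrower class of potentials the logarithm was removed from the lower limit in [8].

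In [1] the limits of the first type come from a nonlinear equation for a phase function of Prüfer type, containing $V'/V$ (see [9], and [10, Chap. XI] for the classical zero-counting estimates of this kind). One of them also uses a separate criterion for the existence of a bound state. The limits of the second type require a further construction, with a truncated potential, two ladder potentials, delta functions in the phase equation and a comparison of two phases.

Here we cut the zero-energy wave function $u$ at its zeros and extrema, and on each piece we integrate with respect to $|u'/u|$ instead of $r$. The length of a piece becomes an arctangent integral, which gives the limits of the second type. Its action becomes the area under a horizontally displaced bell of area $\pi/2$ and height $1/2$, which gives those of the first type.

We now state the results. Whenever the radii $p$ and $q$ appear, we assume $\Phi>\pi/2$ (otherwise $N=0$, see Section III) and define them by

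$$\int_0^p dr\,|V(r)|^{1/2}=\frac\pi2=\int_q^\infty dr\,|V(r)|^{1/2}. \tag{1.5}$$

They are unique and positive, and $V$ does not vanish at either of them.

The upper limit of the first type is

$$N<\frac\Phi\pi+\frac1{4\pi}\log\left|\frac{V(p)}{V(q)}\right|+\frac12\qquad(p\le q). \tag{1.6}$$

The condition $p\le q$, that is $\Phi\ge\pi$, is automatic if $N\ge2$. It is tacit in [1] and is stated for the corresponding limits in [7]. Section II shows that it cannot be dropped. If $V(0)$ is finite, then without this condition

$$N<\frac\Phi\pi+\frac1{4\pi}\log\left|\frac{V(0)}{V(q)}\right|+\frac12. \tag{1.7}$$

The lower limit of the first type holds for all $0\le a\le s$ such that $V(a)$ is finite and $V(s)\neq0$:

$$N>\frac1\pi\int_a^s dr\,|V(r)|^{1/2}-\frac1{4\pi}\log\left|\frac{V(a)}{V(s)}\right|-\frac12. \tag{1.8}$$

With $s=q$, the choices $a=0$ and $a=p$ give

$$N>\frac\Phi\pi-\frac1{4\pi}\log\left|\frac{V(0)}{V(q)}\right|-1, \tag{1.9a}$$

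$$N>\frac\Phi\pi-\frac1{4\pi}\log\left|\frac{V(p)}{V(q)}\right|-\frac32\qquad(p\le q). \tag{1.9b}$$

Suppose next that $t>0$ satisfies

$$\int_0^t dr\,r^2|V(r)|\ge t, \tag{1.10a}$$

or, more generally, that $u'$ has a zero in $(0,t]$. Then for $s\ge t$ with $V(s)\ne0$,

$$N>\frac1\pi\int_t^s dr\,|V(r)|^{1/2}-\frac1{4\pi}\log\left|\frac{V(t)}{V(s)}\right|. \tag{1.10b}$$

Moreover $p\le t$, so that $V(t)$ may be replaced here by $V(p)$, as it is in [1].

For the limits of the second type define

$$r^{(\pm)}_{j+1}=r^{(\pm)}_j\pm\frac\pi2\left|V\big(r^{(\pm)}_j\big)\right|^{-1/2},\qquad r_0^{(+)}=0,\quad r_0^{(-)}=q. \tag{1.11}$$

Each recursion stops as soon as it produces a value outside $(0,q)$. Let $J^{(+)}$ be the last index with $r_j^{(+)}<q$, and $J^{(-)}$ the last index with $r_j^{(-)}>0$. Then

$$J^{(-)}\le 2N\le J^{(+)}+2, \tag{1.12}$$

where the upper limit requires $V(0)$ to be finite. With double braces denoting the integer part, the limits of [1] read

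$$\{\{J^{(-)}/2\}\}\le N\le\{\{(J^{(+)}+1)/2\}\}+1. \tag{1.13}$$

They follow from (1.12), which gains one unit on either side when the corresponding $J^{(\pm)}$ is odd.

These statements contain all the limits of [1]. In the numbering of that paper, (1.6) and (1.7) give its (1.16) and (1.18); (1.8) and (1.9) give its (1.19), (1.21) and (1.22); (1.10) gives its (1.23); and (1.13) is its (1.26) and (1.29).

Section II contains two tests, Section III the proofs, and Section IV a remark on the Klein-Gordon equation.

## II. TESTS

The limits were tested extensively in [1], so we examine only the gain in (1.12) and the condition $p\le q$.

The first test is the square well, $V=-g^2/R^2$ for $r\le R$ and $V=0$ for $r>R$, with $g>\pi/2$. Both recursions have step $\pi R/(2g)$, and $J^{(+)}=J^{(-)}=J$, where $J+1<2g/\pi\le J+2$. The exact result is $N=\{\{J/2\}\}+1$. The upper limit in (1.12) is therefore always attained, and for odd $J$ so is the lower one. For $g=4$, for example, (1.12) gives $N=1$, whereas (1.13) gives $0\le N\le2$.

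The second test is a potential with two steps. For $0<\delta<1$ and $\rho=(\pi-\delta)/2$, let

$$V(r)=\begin{cases}-1,& r<\rho,\\ -\delta^2,&\rho\le r<\rho+\pi/(4\delta),\\ 0,& r\ge\rho+\pi/(4\delta).\end{cases} \tag{2.1}$$

The zero-energy wave function equals $\sin r$ on the first step and stays positive on the second. It leaves the second step with slope $[\sin(\delta/2)-\delta\cos(\delta/2)]/\sqrt2<0$, so $N=1$. On the other hand $\Phi=3\pi/4-\delta/2$, $q=\rho-\pi/4$ and $p=\rho+1/2$, whence $|V(p)/V(q)|=\delta^2$. As $\delta\to0$, the right-hand side of (1.6) tends to $-\infty$ and that of (1.9b) to $+\infty$. Both formulas can thus fail when $p>q$.

## III. PROOFS

Put $k(r)=|V(r)|^{1/2}$, a nonincreasing function. We take from the literature only the oscillation theorem (see [2,9]): if $\int_0^\infty dr\,r|V|<\infty$, as (1.1) ensures, then

$$u''=-k^2u,\qquad u(0)=0,\quad u'(0)=1 \tag{3.1}$$

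has a solution, continuously differentiable for $r\geq 0$, whose number of positive zeros is finite and equals $N$. Since resonances are excluded, $u$ is not eventually constant.

The function $|u|$ is concave between consecutive zeros of $u$, and $u'$ vanishes there exactly once. Indeed, two zeros of $u'$ would force $k=0$ between them, hence from there on, and $u$ would be eventually constant. Beyond the last zero of $u$, the function $|u|$ is positive and concave, hence nondecreasing, and a zero of $u'$ would again make $u$ eventually constant. The zeros of $uu'$ are therefore

$$0=x_0<x_1<\dots<x_{2N}, \tag{3.2}$$

those of even index being the zeros of $u$. We call each $(x_j,x_{j+1})$ a *quarter wave*.

*The basic estimate.* Let $(a,b)$ be a bounded interval that contains no $x_j$, and on which $0<m\le k\le M<\infty$. If it is a quarter wave, then

$$\frac\pi{2M}\le b-a\le\frac\pi{2m}, \tag{3.3a}$$

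$$\frac\pi2-\frac12\log\frac Mm\le\int_a^b dr\,k\le\frac\pi2+\frac12\log\frac Mm. \tag{3.3b}$$

If it is not, the two upper bounds still hold, and they are strict.

To prove this, set $y=|u'/u|$. By (3.1), $(u'/u)'=-(y^2+k^2)$ almost everywhere. Thus $y$ is strictly monotonic on $(a,b)$, and locally Lipschitz together with its inverse, so we may use it as the variable of integration. On a quarter wave it runs over all of $(0,\infty)$. Regarding $k$ as a function of $y=e^\xi$, we obtain

$$b-a=\int_0^\infty\frac{dy}{y^2+k^2},\qquad \int_a^b dr\,k=\int_{-\infty}^\infty\frac{d\xi}{2\cosh(\xi-\log k)}. \tag{3.4}$$

The first formula gives (3.3a) at once.

In the second, the integrand is the bell $1/(2\cosh\xi)$, of area $\pi/2$ and height $1/2$, with its argument shifted by an amount between $\log m$ and $\log M$. If the bell exceeds a level $\lambda\in(0,1/2)$ on the interval $(-c,c)$, then the set where the integrand exceeds $\lambda$

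$$\text{contains }(\log M-c,\ \log m+c)\quad\text{and lies in }(\log m-c,\ \log M+c).$$

So at each level the width differs from $2c$ by at most $\log(M/m)$. Integration over $0<\lambda<1/2$ shows that the area differs from $\pi/2$ by at most $\frac12\log(M/m)$. This is (3.3b).

If $(a,b)$ is not a quarter wave, then $y$ covers only a proper subinterval of $(0,\infty)$. Setting $k=m$ on the rest strictly increases both integrals, and the same upper bounds apply. This proves the estimate.

The use of $u'/u$ as a variable is classical, and (3.3a) is a form of Sturm's comparison theorem [10]. The inequality (3.3b) takes the place of the phase equation of [1], whose phase has tangent $ku/u'$. We always apply the estimate with $M=k(a)$ and $m=k(b)$, so that the logarithms telescope over adjacent intervals.

*Location of $p$ and $q$.* We need the inequality behind the CC limit [4,5], which follows from the usual energy integral. Consider a quarter wave running from a zero $z$ of $u$ to an extremum $b$, where we may take $u,u'>0$. Since $k$ is nonincreasing,

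$$u'(r)^2=\int_r^b k^2\,d(u^2)\le k(r)^2\left[u(b)^2-u(r)^2\right].$$

Hence $k\ge\frac{d}{dr}\arcsin[u(r)/u(b)]$, and $\int_z^b dr\,k\ge\pi/2$. For $N\ge1$ apply this to $(x_0,x_1)$ and to $(x_{2N-2},x_{2N-1})$. The integral of $k$ beyond $x_{2N-1}$ is positive, since $u$ is not constant there. We conclude that $\Phi>\pi/2$ and

$$p\le x_1,\qquad x_{2N-2}<q. \tag{3.5}$$

*Upper limits of the first type.* If $N\le1$, then (1.6) and (1.7) hold because their right-hand sides exceed $1$. If $N\ge2$, then by (3.5) the $2N-3$ quarter waves between $x_1$ and $x_{2N-2}$ lie in $[p,q]$ without filling it. Adding their lower bounds (3.3b) gives

$$\Phi-\pi=\int_p^q dr\,k>(2N-3)\frac\pi2-\frac12\log\frac{k(p)}{k(q)}. \tag{3.6}$$

This is (1.6), and (1.7) follows from $k(p)\le k(0)$.

*Lower limits of the first type.* Let $n$ be the number of points $x_j$ in $(a,s]$. They cut $(a,s)$ into at most $n+1$ pieces, and if there are $n+1$, the last is not a quarter wave. Adding the upper bounds (3.3b) gives

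$$\int_a^s dr\,k-\frac12\log\frac{k(a)}{k(s)}<(n+1)\frac\pi2. \tag{3.7}$$

Since $n\le2N$, this proves (1.8), and hence (1.9).

If $a=t\ge x_1$, then $n\le2N-1$ and (3.7) gives (1.10b), while $p\le t$ by (3.5). It remains to check that (1.10a), a known sufficient condition for binding [9], forces $u'$ to vanish in $(0,t]$. If it did not, $y=u'/u$ would be positive there, and

$$(r^2y)'=1-(1-ry)^2-r^2k^2\le1-r^2k^2.$$

Since $r^2y\to0$ at the origin, integration would give $t^2y(t)\le t-\int_0^t dr\,r^2k^2\le0$, a contradiction.

*Limits of the second type.* For the upper limit we may assume $N\ge1$. By (3.3a), $x_{j+1}\ge x_j+\pi/[2k(x_j)]$ for $j<2N-2$, and the map $r\mapsto r+\pi/[2k(r)]$ is increasing. Induction and (3.5) give $r_j^{(+)}\le x_j<q$ for all $j\le2N-2$. Hence $2N-2\le J^{(+)}$.

For the lower limit, consider any interval $\big[r^{(-)}_{j+1},r^{(-)}_j\big)$ with $r^{(-)}_{j+1}>0$. On it $k\ge m=k\big(r_j^{(-)}\big)$, and its length is exactly $\pi/(2m)$. By the strict upper bound in (3.3a), it must contain one of the points $x_1,\dots,x_{2N}$. These intervals are disjoint, so $J^{(-)}\le2N$. This proves (1.12) and completes the proof of all the limits.

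We add a remark on resonances. Their exclusion served only to prevent $u$ from being eventually constant, which can happen only if $V$ vanishes beyond a smallest radius $R$. In that case (3.2) still lists the zeros of $uu'$ in $[0,R)$, and $q<R$. All the results therefore persist, except that for $s=R$ the inequalities (1.8) and (1.10b) need not be strict.

## IV. THE KLEIN-GORDON CASE

For a particle of mass $\mu$ in an electrostatic potential $W(r)$, the S-wave Klein-Gordon equation at threshold is (3.1) with

$$V(r)=2\mu W(r)-W(r)^2, \tag{4.1}$$

as observed in [1]. Suppose that $W$ is nondecreasing, that $r^{1-\varepsilon}W\to0$ at the origin, and that $r^{2+\varepsilon}W\to0$ at infinity. Then $V$ is nondecreasing and satisfies (1.1). All the limits above thus hold for the number of positive zeros of the threshold solution, which is the number by which the Klein-Gordon bound states are counted in [1].

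## REFERENCES

[1] F. Brau and F. Calogero, "Upper and lower limits for the number of S-wave bound states in an attractive potential", J. Math. Phys. **44**, 1554 (2003); arXiv:math-ph/0210046.

[2] V. Bargmann, "On the number of bound states in a central field of force", Proc. Nat. Acad. Sci. USA **38**, 961 (1952).

[3] J. Schwinger, "On the bound states of a given potential", Proc. Nat. Acad. Sci. USA **47**, 122 (1961).

[4] F. Calogero, "Upper and lower limits for the number of bound states in a given central potential", Commun. Math. Phys. **1**, 80 (1965).

[5] J. H. E. Cohn, "On the number of negative eigenvalues of a singular boundary value problem", J. London Math. Soc. **40**, 523 (1965).

[6] K. Chadan, "The asymptotic behavior of the number of bound states of a given potential in the limit of large coupling", Nuovo Cimento A **58**, 191 (1968).

[7] F. Brau and F. Calogero, "Upper and lower limits on the number of bound states in a central potential", arXiv:math-ph/0401020.

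[8] F. Brau and F. Calogero, "Lower limit in semiclassical form for the number of bound states in a central potential", arXiv:math-ph/0402022.

[9] F. Calogero, *Variable Phase Approach to Potential Scattering* (Academic Press, New York, 1967).

[10] P. Hartman, *Ordinary Differential Equations* (Wiley, New York, 1964).
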